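# Loop Groups, Norms and Divided String Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all characteristic classes of bundles whose structure group is $LG\rtimes S^1$, the loop group of a compact connected Lie group extended by rotations. We do this in integral cohomology after inverting the torsion primes of $G$, so that nothing is inverted for $U(n)$, $SU(n)$ or $Sp(n)$. We also do it in complex $K$-theory, with nothing inverted, for every simply connected $G$.

The higher string classes of Vozzo do not suffice for this. For every $G$, the string class of an $n$th power is canonically divisible by $n$. In the cases above, the quotients and the Euler class generate all characteristic classes, and we find every relation among them. The new classes distinguish bundles with the same Euler class and the same integral string classes.

## 1 Introduction

The string class was introduced by Killingback [18] as the obstruction to lifting a loop group bundle to the Kac–Moody central extension. Carey and Murray [10] identified it, for the path fibration, with the generator of $H^3(G)$. Murray and Stevenson [21] expressed it in terms of a connection and a Higgs field. They also showed that it is the integral over the circle of a degree four class of a $G$-bundle, the caloron transform.

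Vozzo [27] replaced this class by an arbitrary $x\in H^{2k}(BG;\mathbb R)$. His main result [27, Theorem 3.2.8] (see also [22]) says that for an $\Omega G$-bundle $P$ with caloron transform $\widetilde P$,
$$s(x):=\int_{S^1}x(\widetilde P)=\operatorname{hol}_\Phi^*\tau(x),$$
where $\tau$ is the transgression and $\operatorname{hol}_\Phi$ is the classifying map. For $LG\rtimes S^1$ he treated degree three [27, Theorems 4.1.3 and 4.2.3], [23]. The theory has since been extended to free loops [28], gauge groups [15] and differential cohomology [3]. These results construct characteristic classes. Classical Chern–Weil theory also says that its list of classes is complete.

This paper addresses two questions about $LG\rtimes S^1$-bundles. The first is how divisible the string classes are over the integers. The caloron transform now lives over a circle bundle $Y\to M$, with Euler class $u$. We take the multiplicative norm of $x(\widetilde P)$ along the covering $Y\to Y/C_n$ and integrate over the fibres of $Y/C_n\to M$. For every $G$ and every $x\in H^{2k}(BG;\mathbb Z)$ this gives a *divided string class* $s_n(x)\in H^{2kn-1}(M;\mathbb Z)$ with
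$$n\,s_n(x)=s(x^n),\qquad nu\,s_n(x)=0 .$$

The second question is whether there are any further classes or relations. Our main result, Theorem 4.2, answers it. Let $R\subset\mathbb Q$ be a subring in which the torsion primes of $G$ are invertible, so that $H^*(BG;R)=R[x_1,\dots,x_r]$. Then $u$ and the divided string classes generate all characteristic classes, and there is a ring isomorphism
$$H^*\big(B(LG\rtimes S^1);R\big)\;\cong\;\frac{\{\text{closed polynomial forms in }x_1,\dots,x_r\}[u]}{(u\cdot\text{exact forms})}$$
which takes $s_n(x_i)$ to $x_i^{n-1}dx_i$. The condition on $R$ is necessary for such a description, and we do not determine the ordinary cohomology at torsion primes. In $K$-theory the condition disappears. There the theorem gives the whole ring for every simply connected group, including $\operatorname{Spin}(n)$ and $E_8$, with $nu$ replaced by $1-q^n$.

The space $B(LG\rtimes S^1)$ is the homotopy quotient of the free loop space of $BG$ by the circle, and the closest earlier calculations are phrased in those terms. Its rational cohomology follows from [26]. Jones [17] describes the cohomology of such quotients by cyclic homology. Combined with formality [20], this yields the additive structure in the display above, which we do not claim as new. With coefficients in $\mathbb F_p$, ring structures for spaces with free cohomology algebras were studied by Bökstedt and Ottosen [5], Ottosen [25], and Ndombol and El Haouari [24]. The idea of following a cyclic power by a circle transfer comes from [5, 25], and it is the mod $p$ precursor of our $s_p$.

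In $K$-theory, Brylinski and Zhang [9] treat $LG$ without rotations, and Freed, Hopkins and Teleman [13] include rotations for regular twistings. The identities of section 3.3 are modelled on the de Rham–Witt complex [16], and the modules we find in $K$-theory are familiar from $q$-de Rham theory [11, 29]. To our knowledge, the integral ring with its geometric generators and the $K$-theory calculation are new.

In section 2 we review integration over the fibre, norms and the caloron correspondence. In section 3 we define the divided string classes, give their de Rham representatives and calculate their products. In section 4 we prove the main theorem and draw consequences for divisibility and torsion. An appendix deals with convergence in $K$-theory.

We end with some conventions. The group $G$ is compact and connected, $\mathcal G=LG\rtimes S^1$, $S^1=\mathbb R/2\pi\mathbb Z$, and $C_n\subset S^1$ is the subgroup of order $n$. Bundles are principal and spaces have the homotopy type of CW complexes. The symbol $h^*$ denotes either $H^*(\,\cdot\,;R)$ for a subring $R\subset\mathbb Q$, or representable $\mathbb Z/2$-graded complex $K$-theory, in which case we put $R=\mathbb Z$. A characteristic class of $\mathcal G$-bundles is an element of $h^*(B\mathcal G)$.

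## 2 Circle bundles, norms and the caloron correspondence

### 2.1 Integration over the fibre

Let $\pi\colon Y\to M$ be a circle bundle with associated line bundle $L$. Its Euler class is $e_1=u$ in ordinary cohomology and $e_1=1-q$ in $K$-theory, where $q=[L]$. The Thom isomorphism gives the natural Gysin sequence
$$h^{k-2}(M)\xrightarrow{e_1}h^k(M)\xrightarrow{\pi^*}h^k(Y)\xrightarrow{\pi_!}h^{k-1}(M)\xrightarrow{e_1}h^{k+1}(M)\tag{2.1}$$
and the projection formula $\pi_!(z\cdot\pi^*w)=\pi_!(z)\,w$. We fix the sign of $u=\pm c_1(L)$ so that $\pi_!$ agrees on forms of even degree with the integral $\int_{S^1}$ of [27].

On the trivial bundle $S^1\times M$, every class is uniquely $1\times w+\iota\times w'$, and $\pi_!$ takes it to $w'$. Here $\iota$ generates $\tilde h^1(S^1)$ and $\iota^2=0$.

Put $D=\pi^*\pi_!$. The pull-back of $Y$ along $\pi$ is $S^1\times Y$, which maps to $Y$ by the action $\mu$. Naturality gives
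$$\mu^*z=1\times z+\iota\times Dz .\tag{2.2}$$
Hence $D$ is a graded derivation. By (2.1) we have $D\pi^*=0$, and so $D^2=0$.

The quotient $\pi_n\colon Y_n=Y/C_n\to M$ is the circle bundle of $L^n$. We write $D_n$ for its derivation. Its Euler class is
$$e_n=nu\qquad\text{or}\qquad e_n=1-q^n .$$
We regard $e_n$ as an element of the integral domain $\Lambda=h^*(BS^1)$, which is $R[u]$ or $\mathbb Z[[1-q]]$. In both cases $\Lambda/e_1=R$ and
$$e_l\mid e_{lm},\qquad e_{lm}/e_l\equiv m \pmod{e_l},\qquad (e_n,e_m)=(e_{\gcd(n,m)}).\tag{2.3}$$

Let $\kappa\colon Y_l\to Y_{lm}$ be the covering map. It extends to the $m$th power map $L^l\to L^{lm}$, which pulls the Thom class back to a multiple of the Thom class. Restricting to the zero section over $BS^1$ shows that the multiple is $e_{lm}/e_l$. Therefore
$$\pi_{l!}\,\kappa^*=(e_{lm}/e_l)\,\pi_{lm!}.\tag{2.4}$$

### 2.2 Norms

Both of our theories have external power operations
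$$\mathcal P_n\colon h^{2k}(X)\to h^{2kn}(E\Sigma_n\times_{\Sigma_n}X^n).$$
We use the following standard properties; see [12, 14] for cohomology and [1], [8, Chapter VIII] for $K$-theory.

- The operations are natural and multiplicative.
- The class $\mathcal P_nw$ restricts to $w\times\dots\times w$ on $X^n$.
- The operation $\mathcal P_{lm}$ restricts to $\mathcal P_m\mathcal P_l$ on the wreath product.
- If $w$ is reduced, then $\mathcal P_nw$ comes from a reduced class on $E\Sigma_{n+}\wedge_{\Sigma_n}X^{\wedge n}$.

Put $\zeta=2\pi/n$ and choose a $C_n$-equivariant map $j\colon Y\to EC_n$, which is unique up to equivariant homotopy. The *norm* $N_nx\in h^{\mathrm{ev}}(Y_n)$ of $x\in h^{\mathrm{ev}}(Y)$ is the pull-back of $\mathcal P_nx$ by
$$Y_n\to EC_n\times_{C_n}Y^n,\qquad [y]\mapsto[\,j(y);\,y,\,y+\zeta,\dots,y+(n-1)\zeta\,].\tag{2.5}$$
It is natural for maps of circle bundles, and the properties above give
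$$N_n(xx')=N_nx\cdot N_nx',\qquad N_{lm}x=N_m(N_lx),\qquad \kappa^*N_{lm}x=(N_lx)^m.\tag{2.6}$$
In the middle formula $N_m$ is the norm for the circle bundle $Y_l$.

### 2.3 The caloron correspondence and the universal bundle

A $\mathcal G$-bundle $P\to M$ determines a circle bundle $Y=P/LG$ and a $G$-bundle $\widetilde P=P\times_{LG}G\to Y$, where $LG$ acts by evaluation at $0$. This is the caloron correspondence of [4] and [27, §4.2 and §B.2]. For $x\in h^*(BG)$ we also write $x$ for the class $x(\widetilde P)\in h^*(Y)$.

Suppose that $M$ is a manifold. Let $(A,a)$ be a connection on $P$ with curvature $(F,f)$, and let $\Phi\colon P\to L\mathfrak g$ be a Higgs field. Writing $\partial$ for the derivative in the loop direction, put
$$F_\Phi=F+f\Phi,\qquad\nabla\Phi=d\Phi+[A,\Phi]-\partial A-a\,\partial\Phi .$$
By [27, proof of Theorem 4.2.3], $\widetilde P$ has a connection with curvature
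$$\tilde F=\operatorname{ad}(g^{-1})\big(F_\Phi+\nabla\Phi\wedge(a+d\theta)\big).\tag{2.7}$$

The path fibration $PG\to G$ is the universal $\Omega G$-bundle. Its caloron transform is the bundle on $S^1\times G$ clutched by the identity map of $G$. For this bundle we write $\tau(x)=\pi_!x\in h^*(G)$. Up to sign, $\tau$ is the cohomology suspension.

The main theorem concerns the following two cases.

**(H)** $h^*=H^*(\,\cdot\,;R)$, and $H_*(G;R)$ is torsion free.

**(K)** $h^*=K^*$, and $G$ is simply connected.

In case (H), Borel's theorem [6], applied over $\mathbb Q$ and the residue fields of $R$, gives $h^*(BG)=R[x_1,\dots,x_r]$ with generators of even degree. In case (K) we have $h^*(BG)=\mathbb Z[[x_1,\dots,x_r]]$, where $x_i=V_i-\dim V_i$ and the $V_i$ are the fundamental representations [2]. In both cases $h^*(G)$ is the exterior algebra on $\tau(x_1),\dots,\tau(x_r)$, by Borel [6] and Hodgkin [30] respectively. We fix such generators.

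The next result is well known; compare [9].

**Proposition 2.1.** *Assume (H) or (K), and let $P$ be the universal $\mathcal G$-bundle. Then $h^*(Y)$ is a free $h^*(BG)$-module on the products $Dx_{i_1}\cdots Dx_{i_k}$ with $i_1<\dots<i_k$ and $k\ge0$.*

*Proof.* Here $Y=BLG$, and the classifying map $Y\to BG$ of $\widetilde P$ is induced by evaluation at $0$. Its homotopy fibre is $B\Omega G=G$. The composite $G\to Y\to B\mathcal G$ classifies the bundle induced from the path fibration, so $Dx_i=\pi^*\pi_!x_i$ restricts to $\tau(x_i)$ on the fibre. The Leray–Hirsch theorem now applies. ∎

Call a class of even degree *tame* if it is pulled back from a space $X$ with $h^{\mathrm{odd}}(X)=0$.

**Lemma 2.2.** *Assume (H) or (K). For every $\mathcal G$-bundle, every $x\in h^{\mathrm{ev}}(BG)$ and every $n\ge1$, the class $N_nx$ is tame.*

*Proof.* In $K$-theory all even classes are tame, since $K^1(\mathbb Z\times BU)=0$.

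In case (H), $N_nx$ is pulled back from $X=EC_n\times_{C_n}(BG)^n$. The cohomology of $(BG)^n$ lies in even degrees and has a basis of monomials permuted by $C_n$. Also $H^{\mathrm{odd}}(C_d;R)=0$ for every $d$. By Shapiro's lemma, the Serre spectral sequence of $X\to BC_n$ vanishes in odd total degree. ∎

## 3 Divided string classes for $LG\rtimes S^1$-bundles

### 3.1 Definition and de Rham representatives

**Definition 3.1.** For a circle bundle $Y\to M$ and a class $x\in h^{\mathrm{ev}}(Y)$, put
$$s_n(x)=\pi_{n!}N_nx\in h^{\mathrm{odd}}(M).$$
When $Y$ comes from a $\mathcal G$-bundle and $x\in h^{\mathrm{ev}}(BG)$, we call $s_n(x)$ the $n$th *divided string class* associated to $x$.

Each step is natural, so this is a characteristic class. The class $s_1(x)$ is the usual string class. The next result needs neither (H) nor (K).

**Proposition 3.2.** *We have*
$$s_1(x^n)=(e_n/e_1)\,s_n(x),\qquad e_n\,s_n(x)=0 .$$
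*If $x\in H^{2k}(BG;\mathbb Z)$ has Chern–Weil form $p(\tilde F,\dots,\tilde F)$, with $p$ symmetric, multilinear and invariant, then $s_n(x)$ is represented in de Rham cohomology by*
$$k\int_{S^1}p(F_\Phi,\dots,F_\Phi)^{n-1}\,p(\nabla\Phi,F_\Phi,\dots,F_\Phi)\,d\theta.\tag{3.1}$$

*Proof.* The first identity follows from (2.4) and (2.6) with $l=1$. The second follows from the Gysin sequence of $Y_n$. By (2.7), the part of $p(\tilde F,\dots,\tilde F)^n$ that contains $a+d\theta$ is
$$nk\,p(F_\Phi,\dots,F_\Phi)^{n-1}p(\nabla\Phi,F_\Phi,\dots,F_\Phi)\wedge(a+d\theta).$$
Integrate over the fibre and divide by $e_n/e_1=n$. ∎

For $n=1$ and an $\Omega G$-bundle, (3.1) is Vozzo's string form, and naturality gives his identity $s_1(x)=\operatorname{hol}_\Phi^*\tau(x)$ over the integers. For $n=1$ and $p=-\frac1{8\pi^2}\langle\,,\rangle$, it is the formula of [27, Theorem 4.1.3].

### 3.2 The divided string classes of an $LG$-bundle

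Pulling a $\mathcal G$-bundle back to $Y$ reduces its structure group to $LG$. The next proposition calculates the divided string classes after this pull-back. We shall apply it to spaces with torsion, so it cannot be proved by dividing by $n$.

**Proposition 3.3.** *Let $\pi\colon Y\to M$ be any circle bundle and let $x\in h^{\mathrm{ev}}(Y)$ be tame. Then*
$$\pi^*s_n(x)=x^{n-1}Dx,\qquad (Dx)^2=0 .$$

*Proof.* Write $x=\xi^*w$, where $\xi\colon Y\to X$ and $h^{\mathrm{odd}}(X)=0$. By naturality, $\pi^*s_n(x)$ is the class $s_n(\mu^*x)$ for the trivial bundle $S^1\times Y\to Y$. The map $\xi\mu$ is homotopic to the map
$$\xi'(\theta,y)=\begin{cases}\xi(y+n\theta),&0\le\theta\le\zeta,\\ \xi(y),&\zeta\le\theta\le2\pi.\end{cases}$$
In (2.5), choose $j$ to depend only on $\theta$. Regard $S^1/C_n$ as $[0,\zeta]$ with its ends identified. Then $N_n(\mu^*x)$ is the pull-back of $\mathcal P_nw$ by $(\theta,y)\mapsto\Xi(\theta,\theta,y)$, where
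$$\Xi\colon[0,\zeta]^2\times Y\to EC_n\times_{C_n}X^n,\qquad \Xi(\theta,\theta',y)=[\,j(\theta');\,\xi'(\theta,y),\xi(y),\dots,\xi(y)\,].$$

Deform the diagonal of the square, keeping its ends fixed, to the side $\theta'=0$ followed by the side $\theta=\zeta$. For each $y$, the map $\Xi$ takes both sides to loops based at $[j(0);\xi(y),\dots,\xi(y)]$. Thus our family of loops is homotopic to a concatenation of two families. The pinch map $S^1\to S^1\vee S^1$ pulls both generators back to $\iota$, so the fibre integral is the sum of the two contributions.

The first family lies in a single fibre $X^n$, where it is $(\xi\mu,\xi,\dots,\xi)$. By (2.2) it pulls $\mathcal P_nw$ back to $(1\times x+\iota\times Dx)(1\times x^{n-1})$. It therefore contributes $x^{n-1}Dx$.

The second family factors through $\mathrm{id}\times\xi\colon S^1\times Y\to S^1\times X$. Its contribution is pulled back from $h^{\mathrm{odd}}(X)$, and so is zero. This proves the first formula.

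Taking $n=2$ gives $(Dx)^2=D(x\,Dx)=D\pi^*s_2(x)=0$. ∎

### 3.3 Products of divided string classes

In this section we assume (H) or (K) and fix a $\mathcal G$-bundle over $M$. Let
$$W=\mathbb Z[t_1,\dots,t_r]\otimes\textstyle\bigwedge(dt_1,\dots,dt_r)$$
be the algebra of polynomial forms, with $\deg t_i=\deg x_i$ and $\deg dt_i=\deg x_i-1$. Give both $t_i$ and $dt_i$ the *weight* $\epsilon_i\in\mathbb N^r$, the $i$th unit vector. The part $W_\alpha$ of weight $\alpha$ has the basis
$$t^\alpha\,d\log t_I=t^\alpha\prod_{i\in I}\frac{dt_i}{t_i},\qquad I\subset\operatorname{supp}\alpha .$$
On $W_\alpha$ the differential $d$ is left multiplication by $\sum\alpha_i\,d\log t_i$.

For $\alpha\ne0$, let $(\alpha)$ be the greatest common divisor of the $\alpha_i$, and let $Z_\alpha\subset W_\alpha$ be the group of closed forms. The operator $\bar d=d/(\alpha)$ on $W_\alpha$ is exterior multiplication by a primitive vector of a lattice. Extending that vector to a basis shows that
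$$\operatorname{im}\bar d=\ker\bar d=Z_\alpha,\tag{3.2}$$
and that $Z_\alpha$ is a direct summand of $W_\alpha$ of rank $2^{|\operatorname{supp}\alpha|-1}$.

Define a ring homomorphism $\mathrm{Fr}_m\colon W\to W$ by $t_i\mapsto t_i^m$ and $dt_i\mapsto t_i^{m-1}dt_i$. It fixes the symbols $d\log t_i$. It therefore maps $W_\alpha$ isomorphically onto $W_{m\alpha}$ and commutes with $\bar d$.

By Lemma 2.2 and Proposition 3.3, the classes $D_nN_nx_i$ have square zero. So there are ring homomorphisms
$$\varphi_n\colon W\to h^*(Y_n),\qquad t_i\mapsto N_nx_i,\qquad dt_i\mapsto D_nN_nx_i ,$$
and they satisfy $\varphi_nd=D_n\varphi_n$. Put $\sigma_n=\pi_{n!}\varphi_n$. The Gysin sequence gives $\sigma_nd=0$ and $e_n\sigma_n=0$.

**Lemma 3.4.** *For all $l,m\geq1$,*
$$\sigma_l\,\mathrm{Fr}_m=(e_{lm}/e_l)\,\sigma_{lm},\qquad \pi_l^*\sigma_{lm}=\varphi_l\,\mathrm{Fr}_m\,d .$$

*Proof.* We first show that $\kappa^*\varphi_{lm}=\varphi_l\mathrm{Fr}_m$. On $t_i$ this is (2.6). Again by (2.6), $s_{lm}(x_i)$ is the class $s_m(N_lx_i)$ for the circle bundle $Y_l$. Proposition 3.3 for that bundle gives
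$$\kappa^*\varphi_{lm}(dt_i)=\pi_l^*s_{lm}(x_i)=(N_lx_i)^{m-1}D_lN_lx_i=\varphi_l\mathrm{Fr}_m(dt_i).$$
The first identity now follows from (2.4). For the second,
$$\pi_l^*\sigma_{lm}=\kappa^*D_{lm}\varphi_{lm}=\kappa^*\varphi_{lm}d=\varphi_l\mathrm{Fr}_md .\qquad∎$$

Let $\alpha\neq0$ and $n=(\alpha)$. By (3.2), each element of $Z_\alpha$ is $\mathrm{Fr}_nd\omega=\bar d\,\mathrm{Fr}_n\omega$ for some $\omega\in W_{\alpha/n}$, and $\omega$ is unique up to an exact form. We can therefore define
$$\psi\colon Z_\alpha\to h^*(M),\qquad\psi(\mathrm{Fr}_nd\omega)=\sigma_n(\omega).$$
This map preserves degrees and its image is annihilated by $e_n$. The projection formula and the multiplicativity of $N_n$ express it in terms of divided string classes:
$$\psi\big(\bar d(t^\alpha d\log t_I)\big)=s_n\big(x^{\alpha/n-\epsilon_I}\big)\prod_{i\in I}s_n(x_i),\qquad \epsilon_I=\sum_{i\in I}\epsilon_i .\tag{3.3}$$

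All the maps $\sigma_l$ can be recovered from $\psi$. Let $\chi\in W_\gamma$ with $\gamma\ne0$, and put $c=l\cdot(\gamma)$. Writing $\chi=\mathrm{Fr}_{(\gamma)}\chi'$ and using Lemma 3.4, we find
$$\sigma_l(\chi)=(e_c/e_l)\,\sigma_c(\chi')=(e_c/e_l)\,\psi(\bar d\,\mathrm{Fr}_l\chi).\tag{3.4}$$

**Proposition 3.5.** *Let $z\in Z_\alpha$ and $z'\in Z_\beta$, where $\alpha,\beta\neq0$. Put $l=\gcd((\alpha),(\beta))$ and $c=(\alpha+\beta)$. Then $\frac lc\,zz'$ lies in $Z_{\alpha+\beta}$, and*
$$\psi(z)\,\psi(z')=\frac{e_c}{e_l}\;\psi\Big(\frac lc\,zz'\Big).\tag{3.5}$$

*Proof.* We may take $z$ and $z'$ to be homogeneous in degree. Put $n=(\alpha)$ and $m=(\beta)$, and write $z=\mathrm{Fr}_nd\omega$ and $z'=\mathrm{Fr}_md\eta$. Lemma 3.4 and the projection formula give
$$\frac{e_n}{e_l}\,\sigma_n(\omega)\sigma_m(\eta)=\sigma_l(\mathrm{Fr}_{n/l}\omega)\,\sigma_m(\eta)=\pi_{l!}\big(\varphi_l(\mathrm{Fr}_{n/l}\omega)\cdot\pi_l^*\sigma_m(\eta)\big)=\sigma_l(\chi),$$
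where $\chi=\mathrm{Fr}_{n/l}\omega\cdot\mathrm{Fr}_{m/l}d\eta$. Now $\mathrm{Fr}_l\chi=\mathrm{Fr}_n\omega\cdot z'$ has weight $\alpha+\beta$ and differential $nzz'$. Hence $\frac nc zz'=\bar d\,\mathrm{Fr}_l\chi$ is integral, and (3.4) gives
$$\frac{e_n}{e_l}\,\psi(z)\psi(z')=\frac{e_c}{e_l}\,\psi\Big(\frac nc\,zz'\Big).$$
Exchanging $z$ and $z'$ and using graded commutativity gives the same statements with $m$ in place of $n$. Since $l$ is an integer combination of $n$ and $m$, the form $\frac lc zz'$ is integral.

Let $v$ be the right side of (3.5). It is annihilated by $e_l$, so $(n/l)v=(e_n/e_l)v$ and $(m/l)v=(e_m/e_l)v$ by (2.3). Thus $\psi(z)\psi(z')-v$ is annihilated by both $e_n/e_l$ and $e_m/e_l$. These generate the unit ideal of $\Lambda$, again by (2.3). ∎

In ordinary cohomology $e_c/e_l=c/l$, so (3.5) says that $\psi(z)\psi(z')=\psi(zz')$. In $K$-theory the product is deformed. For example,
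$$s_1(x_1)\,s_1(x_1x_2^2)=(1+q)\,s_2(x_1)\,s_2(x_2).$$

## 4 Characteristic classes for $LG\rtimes S^1$-bundles

### 4.1 The ring of characteristic classes

We continue to assume (H) or (K), and now take $M=B\mathcal G$ and $Y=BLG$. Put
$$\mathcal A=\Lambda\oplus\prod_{\alpha\ne0}(\Lambda/e_{(\alpha)})\otimes Z_\alpha,\qquad \widehat W=\prod_\alpha R\otimes W_\alpha .$$
In case (H) the products are taken degree by degree, so they are direct sums.

The maps of section 3.3 extend to a $\Lambda$-linear map $\psi\colon\mathcal A\to h^*(B\mathcal G)$ with $\psi(1)=1$, and a map $\varphi_1\colon\widehat W\to h^*(Y)$. In case (K) this involves infinite sums, which are justified in Appendix A. Proposition 2.1 says that $\varphi_1$ is an isomorphism.

We now construct an algebraic copy of the Gysin sequence. Let $\rho\colon\mathcal A\to\widehat W$ be reduction modulo $e_1$, followed by the inclusions $Z_\alpha\subset W_\alpha$. Let $\delta\colon\widehat W\to\mathcal A$ be zero in weight $0$, and in weight $\alpha\ne0$ put
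$$\delta\omega=(e_{(\alpha)}/e_1)\otimes\bar d\omega .$$

**Proposition 4.1.** *We have*
$$\pi^*\psi=\varphi_1\rho,\qquad\pi_!\varphi_1=\psi\delta,$$
$$\ker\rho=e_1\mathcal A,\qquad\ker\delta=\operatorname{im}\rho,\qquad e_1\delta=0 .$$

*Proof.* Each statement can be checked one weight at a time, and weight $0$ is clear. The first is Lemma 3.4 with $l=1$, and the second is (3.4) with $l=1$.

Let $n=(\alpha)$. The third statement holds because $e_1\mid e_n$ and $R\otimes Z_\alpha\to R\otimes W_\alpha$ is injective. Since $\Lambda$ is a domain, multiplication by $e_n/e_1$ embeds $R=\Lambda/e_1$ in $\Lambda/e_n$. As $Z_\alpha$ is free, the kernel of $\delta$ in weight $\alpha$ is the kernel of $\bar d$, namely $R\otimes Z_\alpha$. This proves the fourth statement, and the fifth is immediate. ∎

We can now prove the main result.

**Theorem 4.2.** *Assume (H) or (K). Then*
$$\psi\colon\ \Lambda\oplus\prod_{\alpha\ne0}(\Lambda/e_{(\alpha)})\otimes Z_\alpha\ \longrightarrow\ h^*\big(B(LG\rtimes S^1)\big)$$
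*is an isomorphism of $\Lambda$-modules. It is given by (3.3), and the multiplication is given by (3.5). In particular, the Euler class and the divided string classes generate the $R$-algebra of characteristic classes, topologically so in case (K).*

*In case (H), let $Z\subset R\otimes W$ be the algebra of closed forms. Then $\psi$ is an isomorphism of graded rings*
$$Z[u]/(u\cdot dW)\;\cong\;H^*\big(B(LG\rtimes S^1);R\big).$$

*Proof.* Suppose that $\psi(v)=0$. Then $\varphi_1\rho(v)=0$, so $\rho(v)=0$ and $v=e_1v'$ for some $v'$. Since $e_1\psi(v')=0$, the Gysin sequence gives $\omega\in\widehat W$ with
$$\psi(v')=\pi_!\varphi_1(\omega)=\psi(\delta\omega).$$
Then $v=e_1(v'-\delta\omega)$, and $v'-\delta\omega$ lies in $\ker\psi$. Repeating the argument, we find $\ker\psi\subset\bigcap_je_1^j\mathcal A$. In case (H) this intersection is zero for degree reasons. In case (K) it is zero by Krull's intersection theorem, applied to each $\Lambda/e_n$. So $\psi$ is injective.

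Now let $b\in h^*(B\mathcal G)$, and write $\pi^*b=\varphi_1(\omega)$. Then $\psi(\delta\omega)=\pi_!\pi^*b=0$. By injectivity $\delta\omega=0$, so $\omega=\rho(v_0)$ for some $v_0$. Hence $\pi^*(b-\psi(v_0))=0$, and
$$b=\psi(v_0)+e_1b_1$$
for some $b_1$. Apply the same step to $b_1$ and continue, obtaining $v_1,v_2,\dots$. In case (H) the degree drops by two each time, so the process stops. In case (K) the series $v=\sum e_1^jv_j$ converges in each factor of $\mathcal A$, and $b-\psi(v)$ is divisible by every power of $e_1$. It is therefore zero by Appendix A. So $\psi$ is surjective.

The multiplication was found in Proposition 3.5. In case (H) we have $dW_\alpha=(\alpha)Z_\alpha$ by (3.2). Hence $\mathcal A=Z[u]/(u\cdot dW)$, and (3.5) says that $\psi$ is multiplicative. ∎

The inclusion $S^1\subset\operatorname{Diff}^+(S^1)$ is a homotopy equivalence. The theorem therefore also gives all characteristic classes of the $LG\rtimes\operatorname{Diff}^+(S^1)$-bundles considered in [27, §4.3].

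In ordinary cohomology the hypothesis cannot be weakened.

**Proposition 4.3.** *If $H_*(G;R)$ has torsion, then $H^*(B\mathcal G;R)$ is not isomorphic as an $R[u]$-module to any module of the form $\mathcal A$.*

*Proof.* Multiplication by $u$ on $R[u]$ or on $R[u]/(nu)$ has torsion free kernel and cokernel. Given such an isomorphism, (2.1) would show that $H^*(BLG;R)$ is torsion free. The same would then hold for the retract $BG$. But $BG$ has $p$-torsion in its integral cohomology whenever $G$ does [7]. ∎

### 4.2 Divisibility and torsion

Theorem 4.2 gives the exact divisibility of every string class.

**Corollary 4.4.** *Suppose that $H_*(G;\mathbb Z)$ is torsion free, and let $x\in H^*(BG;\mathbb Z)=\mathbb Z[x_1,\dots,x_r]$. The universal string class $s_1(x)$ is divisible by an integer $m$ if and only if every $\partial x/\partial x_i$ is divisible by $m$.*

*Proof.* Regard $x$ as a polynomial in the $t_i$. Proposition 4.1 gives $s_1(x)=\psi(dx)$. If $dx/m$ is integral, then $s_1(x)=m\,\psi(dx/m)$. The converse follows by applying $\varphi_1^{-1}\pi^*$. ∎

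The divided classes also produce torsion for all groups, whether or not (H) holds.

**Corollary 4.5.** *For every non-trivial compact connected $G$, the ring $H^*(B\mathcal G;\mathbb Z)$ contains elements of every finite order.*

*Proof.* It is enough to treat a prime power $n=p^\nu$. Choose a circle $U(1)\subset G$ and a faithful unitary representation $V$ of $G$. Some weight of $U(1)$ on $V$ is prime to $p$. So for some $k\ge1$, the class $x=c_k(V)$ restricts to $bt^k$ in $H^*(BU(1);\mathbb Z)=\mathbb Z[t]$, with $p\nmid b$.

The class $u\,s_n(x)$ is annihilated by $n$. Restrict it to $LU(1)\rtimes S^1$, where Theorem 4.2 applies. By Proposition 3.3, the weight $kn$ component of $s_n(bt^k)$ is $b^nk\,t^{kn-1}dt$. Its product with $u$ has the same order as $b^nk$ in $\mathbb Z/kn$, and this order is $n$. ∎

### 4.3 A bundle with vanishing string classes

For $G=SU(2)$, Theorem 4.2 reads
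$$H^*(B\mathcal G;\mathbb Z)=\mathbb Z[u]\oplus\bigoplus_{n\ge1}\frac{\mathbb Z[u]}{(nu)}\,s_n(c_2),\qquad s_n(c_2)\,s_m(c_2)=0 .$$
In particular, $H^3$ and $H^7$ are infinite cyclic, generated by $s_1(c_2)$ and $s_2(c_2)$.

**Proposition 4.6.** *There is an $LSU(2)\rtimes S^1$-bundle over a manifold for which $s_1(x)=0$ for all $x\in H^*(BSU(2);\mathbb Z)$, but $s_2(c_2)\ne0$.*

*Proof.* We use the standard decomposition of $B\mathcal G$; compare [19]. The group $\mathcal G$ acts on the contractible space of $SU(2)$-connections on the circle, with an interval of constant connections as fundamental domain. The stabilisers are $SU(2)\times S^1$ and a copy of $U(2)$ at the ends, and their common maximal torus in the interior. So $B\mathcal G$ is the double mapping cylinder of the three classifying spaces.

The torus contributes the cohomology ring $\mathbb Z[u,v]$, and the two ends contribute the subrings $\mathbb Z[u,v^2]$ and $\mathbb Z[u,v(v-u)]$. The Mayer–Vietoris coboundary $\Delta$ identifies $H^{\mathrm{odd}}(B\mathcal G)$ with the quotient of $\mathbb Z[u,v]$ by the sum of these subrings. Thus $\Delta(v)$ generates $H^3$ and equals $\pm s_1(c_2)$, while $\Delta(v^3)$ is a multiple of $s_2(c_2)$.

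Let $M$ be the homotopy fibre of $\Delta(v)\colon B\mathcal G\to K(\mathbb Z,3)$, and pull the universal bundle back to $M$. Then $s_1(c_2)=0$, so $c_2$ lies in the image of $\pi^*$ by (2.1). The same holds for every polynomial $x$ in $c_2$, so $s_1(x)=0$.

The fibration $M\to B\mathcal G$ has fibre $\mathbb{CP}^\infty$. It is trivial over both ends, and the two trivialisations differ by $v$. Hence $H^7(M)$ is the group of cubics in $\mathbb Z[u,v,w]$, modulo the cubics in
$$\mathbb Z[u,w,v^2]\qquad\text{and}\qquad\mathbb Z[u,w+v,v(v-u)].$$
Consider the sum, modulo $2$, of the coefficients of $v^3$, $uvw$ and $vw^2$. It vanishes on the first subring. It also vanishes on
$$u^3,\quad u^2(w+v),\quad u(w+v)^2,\quad (w+v)^3,\quad uv(v-u),\quad (w+v)v(v-u),$$
which span the cubics in the second. It does not vanish on $v^3$. So $\Delta(v^3)$ is non-zero on $M$, and therefore so is $s_2(c_2)$.

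Finally, $M$ has finite type. Restrict the bundle to a finite $8$-skeleton, and replace that by a homotopy equivalent open subset of Euclidean space. ∎

The $\mathcal G$-bundle with the same $Y$ and trivial $\widetilde P$ has the same Euler class and the same string classes, but has $s_2(c_2)=0$. So the divided string classes are strictly finer invariants than the string classes.

## Appendix A: Convergence in $K$-theory

Here we assume (K). We may use case (H) of Theorem 4.2, whose proof does not depend on this appendix. The following criterion is standard.

**Lemma A.1.** *Let $X$ have finite skeleta $X_k$. Suppose that the rational span of $\operatorname{ch}K^*(X)$ is dense in $\prod_kH^k(X;\mathbb Q)$, for the product of the discrete topologies. Then $K^*(X)=\varprojlim K^*(X_k)$.*

*Proof.* Fix $k$. For $j>k$, let $I_j$ be the image of $K^*(X_j)$ in the finitely generated group $K^*(X_k)$, and let $I$ be the image of $K^*(X)$. The Chern character identifies both $I_j\otimes\mathbb Q$ and $I\otimes\mathbb Q$ with the image of $H^*(X;\mathbb Q)$ in $H^*(X_k;\mathbb Q)$. So $I$ has finite index in $I_{k+1}$, and the descending chain $I_j\supset I$ stabilises. This is the Mittag-Leffler condition, and Milnor's exact sequence gives the result. ∎

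The spaces $B\mathcal G$ and $Y=BLG$ are simply connected with finitely generated homology groups, so they have models with finite skeleta. We check the density condition for them.

In each case the closure of the span of the Chern character is a subring. The corresponding span is dense for $BG$ [2]. The Chern character of the $K$-theory Thom class is the ordinary Thom class multiplied by a series $\pm1+O(u)$. Since $u\,\pi_!=0$, it follows that $\operatorname{ch}\pi_!=\pm\pi_!\operatorname{ch}$.

Consequently, for every $x\in H^*(BG;\mathbb Q)$, the subring for $B\mathcal G$ contains $u=\pm\log\operatorname{ch}q$ and $\pi_!x$. The subring for $Y$ contains $x$ and $Dx$. By Theorem 4.2 and Propositions 3.2 and 2.1, all with $R=\mathbb Q$, these classes generate the two rational cohomology rings. So Lemma A.1 applies to both spaces.

Write $\mathrm{Fil}^k$ for the classes that vanish on the $(k-1)$-skeleton. We have shown that $K^*(B\mathcal G)$ and $K^*(Y)$ are complete and Hausdorff for this filtration. The filtration is multiplicative and $e_1\in\mathrm{Fil}^2$, so $\bigcap_je_1^jK^*(B\mathcal G)=0$.

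Integration over a circle lowers filtration by at most one. Each $x_i$ is reduced and $E\Sigma_{n+}\wedge_{\Sigma_n}(BG)^{\wedge n}$ is $(2n-1)$-connected, so $N_nx_i\in\mathrm{Fil}^{2n}$. In particular, $N_nx_i$ and $D_nN_nx_i$ both lie in $\mathrm{Fil}^n$. With $|\alpha|=\sum\alpha_i$, it follows that
$$\varphi_1(W_\alpha)\subset\mathrm{Fil}^{|\alpha|},\qquad\psi(Z_\alpha)\subset\mathrm{Fil}^{|\alpha|-1}.$$
Hence the sums defining $\varphi_1$ and $\psi$ in section 4.1 converge. Pull-backs, products and $\pi_!$ are continuous, so identities between these sums can be checked one weight at a time.
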